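\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=MidnightBlue,citecolor=MidnightBlue,
            urlcolor=MidnightBlue]{hyperref}

\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hist}{\mathcal{H}}
\DeclareMathOperator{\logit}{logit}

\title{Popularity Updating and the Limits of\\ Costly Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

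\begin{document}
\maketitle

\begin{abstract}
Agents buy information, act in sequence, and prefer unpopular actions.
Ivanik and Lukyanov characterize complete learning in this setting with two
states, two actions, and popularity updates that vanish but are not summable.
We give a criterion for arbitrary updates and any finite sets of states and
actions. With two actions and a constant updating weight, learning is complete
exactly when, at every uncertain belief, information is profitable somewhere
on an explicit set of popularity levels. For weights below one, this is a
Cantor set of measure zero. With vanishing updates and many actions,
information must be profitable at a Wardrop equilibrium. Under Gaussian
signals, power costs, and linear congestion, every constant weight, however
small, defeats complete learning. In the binary model it does so from every
prior, and expected purchases are finite. With a free binary signal and a
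constant weight, only finitely many strengths of the contrarian incentive
deliver complete learning.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A newsletter editor deciding which stock to feature knows what her competitors
have featured before. Their choices tell her something about fundamentals, and
they also tell her which picks would look stale. The two effects need not fade
at the same speed. An old recommendation remains evidence for as long as it is
on record, whereas readers judge originality mostly against recent issues. We
ask how the measurement of popularity determines whether such agents keep
paying for research until the truth is known.

Our starting point is the model of \citet{IvanikLukyanov2026}. Each agent sees
all earlier actions, may buy an experiment, and then guesses a binary state.
Her payoff falls with the popularity of her guess. Popularity is a running
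average of actions, and the weight on the newest action is called the gain.
When gains vanish and have an infinite sum, popularity settles where
information is most valuable. Their main theorem concludes that learning is
complete from every prior if and only if, at each interior belief, some level
of popularity makes some experiment profitable. They also give an example,
with a constant gain of $4/5$, in which this condition holds and learning
stops. The example leaves open what the right condition is outside the
vanishing-gain case, and whether a small constant gain is harmless.

The difficulty is overshooting. An agent who buys nothing takes the action
favored by the public belief and current popularity. Her choice pushes
popularity toward the point of indifference, but a step of fixed size can carry
it past that point. Society may then jump back and forth over all the levels
at which research would pay. What matters is how close to indifference
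popularity keeps returning.

Our first result applies to every gain sequence and to any finite sets of
states and actions. It reduces the learning problem to a deterministic one.
Learning can end at a belief precisely when, holding that belief fixed, there
is a sequence of asymptotically optimal actions along which the net value of
information tends to zero. At this level of generality we ask that learning
survive vanishing fees and vanishing errors in optimization. With two actions,
fees alone suffice. Some such robustness requirement is unavoidable, because
for certain gains the outcome differs between two vanishing fee sequences.

Our main result solves the deterministic problem for nonsummable gains that
converge to a limit $\gamma$. With two actions, the criterion of Ivanik and
Lukyanov survives with one change: the interval $[0,1]$ of popularity levels
is replaced by a closed set $K_\gamma$. This set does not depend on payoffs,
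experiments, or costs. It is the whole interval when $\gamma=0$ and a Cantor
set of measure zero when $0<\gamma<1$. Its gaps are indexed by the rational
numbers, each being jumped over by a cycle of actions with that frequency.
For a constant gain, the criterion is necessary and sufficient in exact
equilibrium under each given vanishing fee sequence. With more actions and
vanishing gains, popularity approaches the Wardrop equilibria at the limiting
belief, and information must be profitable there.

Gaussian signals with a power cost of precision show how much the change
matters. Under linear congestion, a positive limiting gain always leaves some
uncertain beliefs at which research stops, whatever the payoffs and cost
parameters. When agents guess the state, we obtain the full boundary among
convergent gains, for any number of states. It shows that the restriction on
gains imposed by Ivanik and Lukyanov is necessary. In their binary model, a
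constant gain keeps beliefs bounded away from certainty from every prior, and
the expected number of purchases is finite. We also prove finiteness in the
cost region where they leave the number of purchases unclassified.

Finally, we examine a free binary signal. Under vanishing, nonsummable gains,
every sufficiently strong contrarian incentive yields complete learning. Under
a constant gain, only finitely many incentive strengths do.

The payoff structure originates in \citet{EysterEtAl2014}, who study exogenous
signals. The idea that nonvanishing changes in congestion can sustain
uninformative switching is theirs. Costly acquisition without congestion is
analyzed by \citet{BurguetVives2000}, \citet{MuellerFrankPai2016}, and
\citet{Ali2018}. We borrow two observations from \citet{IvanikLukyanov2026}:
an action remains optimal at the public belief it induces, and private
information value is bounded by the movement in public beliefs. Our reduction
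follows the stationary-belief approach of \citet{SmithSorensen2000},
\citet{ArieliMuellerFrank2021}, and \citet{KartikEtAl2024}, with a path of
popularity taking the place of a single stationary action. As in that work,
necessity concerns learning from all priors; \citet{Chen2026} shows that
individual priors can behave differently when there are many states. Wardrop
equilibria also arise in the learning models of \citet{WuAmin2019} and
\citet{MacaultEtAl2022}, where information comes from realized travel costs.

The mathematical tools have their own history. With two actions and a constant
gain, popularity at a fixed belief follows a contracted rotation. The cycles
of these maps and the associated Cantor set of parameters were described by
\citet{DingHemmer1987} and \citet{Bugeaud1993}; see also
\citet{LaurentNogueira2018} and \citet{JansonOberg2017}.
Lemma~\ref{lem:gaps} restates the part of that theory which we need, and we
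include a short proof. For many actions we adapt the zero-entropy argument of
\citet{Buzzi2001}, which has been developed further by
\citet{KruglikovRypdal2006} and, for piecewise contractions, by
\citet{GaivaoPires2024}. The vanishing-gain case uses the potential of
\citet{BeckmannEtAl1956} and the descent argument of \citet{FrankWolfe1956}.
Our contribution is the learning criterion and its consequences.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:criterion} proves
the criterion, Section~\ref{sec:gaussian} applies it to Gaussian signals, and
Section~\ref{sec:binary} treats the free binary signal.
Section~\ref{sec:conclusion} discusses what remains open. Longer proofs are in
the appendices.

\section{Model and information value}\label{sec:model}

\subsection{States, actions, and popularity}

The state $\theta$ is drawn once from a finite set $\Theta$. Agents move in
turn, each choosing an action $a_t$ from a finite set $A$. Both sets have at
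least two elements. Let $\Hist_t$ be generated by the actions up to date $t$,
and let $\mu_t=\Prb(\theta=\cdot\mid\Hist_{t-1})$ be the public belief. We
write $\delta_x$ for a point mass and call such beliefs \emph{degenerate}.
Popularity is a distribution $z_t\in\Delta(A)$ that evolves according to
\begin{equation}\label{eq:update}
 z_{t+1}=z_t+\gamma_t(\delta_{a_t}-z_t),\qquad 0<\gamma_t\leq1,
\end{equation}
where the gains $\gamma_t$ are deterministic. Because gains vary over time, an
\emph{initial condition} specifies a starting date $T$ as well as a belief
$\mu_T$ and an index $z_T$. The belief need not have full support.

At posterior $q$ and index $z$, action payoffs and their maximum are
\[
 v_a(q,z)=\sum_{\theta}q(\theta)u(a,\theta)-h_a(z(a)),\qquad
 V(q,z)=\max_{a\in A}v_a(q,z).
\]
Each congestion cost $h_a$ is continuous and nondecreasing. Put
$\bar u=\max|u|$. When $A=\{0,1\}$, we identify $z$ with $z(1)\in[0,1]$.

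The \emph{matching model} has $A=\Theta$, $u(a,\theta)=\1\{a=\theta\}$, and
$h_a(x)=kx$ with $k\geq0$. Its two-state case, which we call the \emph{binary
model}, is the setting of \citet{IvanikLukyanov2026}. There we identify a
belief with the probability of state 1, and
\[
 v_1(q,z)-v_0(q,z)=2\bigl(q-c_k(z)\bigr),\qquad
 c_k(z)=\tfrac12+k\bigl(z-\tfrac12\bigr).
\]

\subsection{Experiments and behavior}

Before acting, an agent selects an experiment $e$ and pays its base cost
$C(e)$. At public belief $\mu$, her posterior $Q$ then has law $\nu_{\mu,e}$.
We maintain throughout the assumption of \citet{IvanikLukyanov2026} on the menu.

\begin{assumption}\label{ass:menu}
Experiments form a compact metric space. The map $(\mu,e)\mapsto\nu_{\mu,e}$
is weakly continuous, and $\nu_{\mu,e}$ has mean $\mu$. The function $C\geq0$
is continuous. There is a null experiment, which costs nothing and yields
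$Q=\mu$.
\end{assumption}

The gross value of an experiment and the best net value are
\[
 D_e(\mu,z)=\E_{\nu_{\mu,e}}V(Q,z)-V(\mu,z),\qquad
 W(\mu,z)=\max_e\{D_e(\mu,z)-C(e)\}.
\]
Both are nonnegative, and $W$ is continuous by the maximum theorem.

Non-null experiments may also carry a deterministic entry fee $F_t\geq0$. In
an \emph{equilibrium}, agent $t$ buys a maximizing experiment if
$W(\mu_t,z_t)>F_t$, takes the null otherwise, and then chooses an optimal
action. Any remaining ties are settled by a public rule.

We also use a weaker notion. A profile has \emph{tolerance} $(F_t)$ if the
experiment $e_t$ is a function of public history and
\[
 D_{e_t}(\mu_t,z_t)-C(e_t)\geq W(\mu_t,z_t)-F_t,\qquad
 v_{a_t}(Q_t,z_t)\geq V(Q_t,z_t)-F_t
\]
almost surely. It is \emph{nearly optimal} if this holds for some
deterministic $F_t\to0$. Beliefs are always formed by Bayes' rule given the
profile. Every equilibrium with vanishing fees is nearly optimal.

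Learning is \emph{complete} if $\mu_t\to\delta_\theta$ almost surely. It is
\emph{robustly complete} if it is complete under every nearly optimal profile
from every initial condition.

\subsection{What information is worth and what actions reveal}

The next two lemmas adapt Lemmas~2.3 and~2.4 of \citet{IvanikLukyanov2026}.

\begin{lemma}\label{lem:window}
Let $A=\{0,1\}$, fix $\mu$, and consider the nonincreasing function
$d(z)=v_1(\mu,z)-v_0(\mu,z)$. Then $W(\mu,\cdot)$ is nondecreasing on
$\{d\geq0\}$ and nonincreasing on $\{d\leq0\}$. For
$0\leq w<\max_zW(\mu,z)$, the set
\[
 I_w(\mu)=\{z\in[0,1]:W(\mu,z)>w\}
\]
is an interval, open relative to $[0,1]$, with $d>0$ to its left and $d<0$ to
its right.
\end{lemma}

\begin{proof}
The variable $X=\sum_\theta(Q(\theta)-\mu(\theta))(u(1,\theta)-u(0,\theta))$
has mean zero and does not involve $z$. We have $D_e=\E(X+d)_+-d_+$, which
equals $\E(-X-d)_+$ if $d\geq0$ and $\E(X+d)_+$ if $d\leq0$. This gives the
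monotonicity of each $D_e$, and hence of $W$. By continuity, $I_w$ is a
relatively open interval. If $z$ lies to its left and $d(z)\leq0$, then $W$ is
nonincreasing on $[z,1]$, which is impossible. The other side is symmetric.
\end{proof}

We call $I_0(\mu)=\{z:W(\mu,z)>0\}$ the \emph{purchase window}. Returning to
any finite $A$, write $D_t=D_{e_t}(\mu_t,z_t)$.

\begin{lemma}\label{lem:reveal}
Under a nearly optimal profile, almost surely, $\mu_t$ has a limit
$\mu_\infty$,
\[
 V(\mu_{t+1},z_t)-v_{a_t}(\mu_{t+1},z_t)\to0,
 \qquad\text{and}\qquad W(\mu_t,z_t)\to0.
\]
In an equilibrium with any fees, $a_t$ is optimal at $(\mu_{t+1},z_t)$ and
$\E\sum_tD_t^2<\infty$.
\end{lemma}

\begin{proof}
Beliefs form a bounded martingale, and $\mu_{t+1}=\E[Q_t\mid\Hist_t]$. Each
$v_a$ is affine in the belief. Conditioning the inequalities
$v_{a_t}(Q_t,z_t)\geq v_b(Q_t,z_t)-F_t$ on $\Hist_t$ therefore shows that
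$a_t$ is within $F_t$ of optimal at $\mu_{t+1}$. Similarly,
\[
 \E[V(Q_t,z_t)\mid\Hist_{t-1}]
 \leq\E[v_{a_t}(\mu_{t+1},z_t)\mid\Hist_{t-1}]+F_t
 \leq\E[V(\mu_{t+1},z_t)\mid\Hist_{t-1}]+F_t.
\]
Thus $D_t\leq\bar uY_t+F_t$, where
$Y_t=\E[\|\mu_{t+1}-\mu_t\|_1\mid\Hist_{t-1}]$. Martingale increments are
orthogonal, so $\E\sum_tY_t^2\leq|\Theta|$ and $Y_t\to0$ almost surely. It
follows that $W(\mu_t,z_t)\leq D_t+F_t\to0$. In equilibrium, actions are
exactly optimal. The same steps then show that $a_t$ is optimal at
$\mu_{t+1}$ and that $D_t\leq\bar uY_t$.
\end{proof}

\section{When learning is complete}\label{sec:criterion}

\subsection{Arbitrary updating}

A sequence $(z_t,a_t)_{t\geq T}$ satisfying \eqref{eq:update} is an \emph{idle
path} at $\mu$ if
\[
 V(\mu,z_t)-v_{a_t}(\mu,z_t)\to0\qquad\text{and}\qquad W(\mu,z_t)\to0.
\]
The belief is held fixed in this definition, so no randomness is involved. Let
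$Z$ be the set of beliefs that admit an idle path.

\begin{theorem}\label{thm:general}
Let the gain sequence be arbitrary. Under every nearly optimal profile,
$\mu_\infty\in Z$ almost surely. Learning is robustly complete if and only if
every belief in $Z$ is degenerate. With two actions, the same condition is
necessary and sufficient for complete learning in equilibrium from every
initial condition and for every vanishing fee sequence.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reveal} and uniform continuity, the realized sequence
$(z_t,a_t)$ is almost surely an idle path at $\mu_\infty$. If $Z$ contains only
degenerate beliefs, then $\mu_\infty=\Prb(\theta=\cdot\mid\Hist_\infty)$ is a
point mass and so equals $\delta_\theta$ almost surely. Conversely, take an
idle path at a nondegenerate $\mu$. Starting from $\mu$, let each agent choose
the null experiment and the action prescribed by the path. The belief never
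moves, and the profile is nearly optimal.

With two actions we can turn this profile into an equilibrium. If
$W(\mu,\cdot)$ is identically zero, nobody buys at $\mu$. Otherwise fix
$0<w<\max_zW(\mu,z)$. The path eventually stays in the compact set
$[0,1]\setminus I_w(\mu)$, on which $|d|$ is bounded away from zero by
Lemma~\ref{lem:window}. Hence $a_t$ is the unique optimal action from some date
$T'$ onward. With fees $F_t=W(\mu,z_t)\to0$, the equilibrium starting from
$(T',\mu,z_{T'})$ follows the path and contains no purchase.
\end{proof}

With two actions, the theorem says that popularity must be unable to avoid the
purchase window asymptotically. This yields a sharp test when only an upper
bound on the gains is known.

\begin{corollary}\label{cor:bounded}
Let $A=\{0,1\}$ and $0<\bar\gamma\leq1$. Learning is robustly complete for all
gain sequences with $\sum_t\gamma_t=\infty$ and
$\limsup_t\gamma_t\leq\bar\gamma$ if and only if, at every nondegenerate
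belief, the purchase window either contains $0$ or $1$, or is a nonempty
interval $(z^-,z^+)$ with
\begin{equation}\label{eq:jump}
 \min\left\{\frac{z^-}{z^+},\frac{1-z^+}{1-z^-}\right\}<1-\bar\gamma.
\end{equation}
\end{corollary}

\begin{proof}
If $I_0(\mu)$ has the stated property, so does $I_w(\mu)$ for small $w>0$. As
above, an idle path eventually avoids $I_w(\mu)$, using action 1 on its left
and action 0 on its right. Repeating one action forever sends the index to the
corresponding endpoint. Hence $I_w(\mu)$ contains neither endpoint, and the
path crosses it infinitely often in each direction. Writing
$I_w(\mu)=(x,y)$, downward and upward crossings respectively require
\begin{equation}\label{eq:cross}
 1-\gamma_t\leq\frac xy\qquad\text{and}\qquad
 1-\gamma_t\leq\frac{1-y}{1-x}.
\end{equation}
This contradicts \eqref{eq:jump}. Conversely, an empty window puts $\mu$ in
$Z$. If the window is $(z^-,z^+)$ and \eqref{eq:jump} fails, alternate the
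gains $1-z^-/z^+$ and $1-(1-z^+)/(1-z^-)$. Both lie in $(0,\bar\gamma]$, and
the cycle between $z^+$ and $z^-$ is an idle path.
\end{proof}

\subsection{The intervals that popularity can jump}

For a particular gain sequence, a window that is narrow enough to be jumped
may nevertheless be hit. Its position matters as well as its width. We now
describe the intervals that can be avoided under a constant gain
$\gamma\in(0,1]$. Write $\lambda=1-\gamma$, with $0^0=1$.

For every pair of integers $0<i<j$, place mass $\gamma^2\lambda^{j-2}$ at the
point $i/j$. Since $\gamma^2\sum_{j\geq2}(j-1)\lambda^{j-2}=1$, this defines a
probability measure $M$ on $(0,1)$. For a rational $p\in(0,1)$ with reduced
denominator $q$, put
\begin{equation}\label{eq:gap}
 L_p=M\bigl((0,p)\bigr),\quad U_p=M\bigl((0,p]\bigr),\quad
 J_p=(L_p,U_p),\quad |J_p|=\frac{\gamma^2\lambda^{q-2}}{1-\lambda^q}.
\end{equation}
We call the nonempty intervals $J_p$ \emph{gaps}. They are disjoint and have
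total length one. Define
\[
 K_\gamma=[0,1]\setminus\bigcup_pJ_p\quad(0<\gamma\leq1),\qquad K_0=[0,1].
\]
Thus $K_1=\{0,1\}$. For $0<\gamma<1$, the closures of the gaps are disjoint and
contain neither 0 nor 1, so $K_\gamma$ is a Cantor set of measure zero.

Say that a sequence with $a_t\in\{0,1\}$, $z_t\in[0,1]$, and
$z_{t+1}=\lambda z_t+\gamma a_t$ \emph{straddles} a nonempty interval
$(x,y)\subset[0,1]$ if $z_t\leq x$ whenever $a_t=1$ and $z_t\geq y$ whenever
$a_t=0$.

\begin{lemma}\label{lem:gaps}
Each gap $J_p$ is straddled by a periodic sequence that visits $L_p$ and $U_p$
and uses action 1 with frequency $p$. Every interval straddled by some sequence
is contained in a gap.
\end{lemma}

The proof is in Appendix~\ref{app:criterion}. The largest gap is
$J_{1/2}=(\lambda/(1+\lambda),1/(1+\lambda))$, which corresponds to
alternation. At $\gamma=4/5$ it is $(1/6,5/6)$, the interval jumped in
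Proposition~4.2 of \citet{IvanikLukyanov2026}.

\subsection{A criterion in terms of recurring information value}

Let $A$ again be any finite set. For $\gamma>0$, a \emph{best-reply path} at
$\mu$ is a sequence $(z_t,a_t)_{t\geq1}$ that satisfies \eqref{eq:update} with
constant gain $\gamma$ and has $a_t$ optimal at $(\mu,z_t)$ for all $t$. A
\emph{Wardrop equilibrium} at $\mu$ is an index $z^*$ supported on actions that
are optimal at $(\mu,z^*)$. Define
\[
 G_0(\mu)=W(\mu,z^*),\qquad
 G_\gamma(\mu)=\min_{\text{best-reply paths at }\mu}\ \sup_tW(\mu,z_t)
 \quad(\gamma>0).
\]
The minimum exists because the paths form a nonempty compact set in the product
topology and the supremum is lower semicontinuous. The following lemma, also
proved in Appendix~\ref{app:criterion}, shows that $G_0$ is well defined.

\begin{lemma}\label{lem:wardrop}
Wardrop equilibria exist at every $\mu$, and all give the same congestion
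costs. Suppose that $\gamma_t\to0$ and $\sum_t\gamma_t=\infty$. If a sequence
satisfies \eqref{eq:update} and $V(\mu,z_t)-v_{a_t}(\mu,z_t)\to0$, then every
limit point of $z_t$ is a Wardrop equilibrium at $\mu$.
\end{lemma}

\begin{theorem}\label{thm:main}
Suppose that $\sum_t\gamma_t=\infty$ and $\gamma_t\to\gamma\in[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item We have $Z=\{\mu:G_\gamma(\mu)=0\}$. Hence learning is robustly complete
if and only if
\begin{equation}\label{eq:criterion}
 G_\gamma(\mu)>0\qquad\text{for every nondegenerate }\mu.
\end{equation}
\item With two actions,
\begin{equation}\label{eq:cantor}
 G_\gamma(\mu)=\max_{z\in K_\gamma}W(\mu,z).
\end{equation}
\item Suppose that the gain is constant, or that $\gamma=0$ and there are two
actions. For each given vanishing fee sequence, \eqref{eq:criterion} is
necessary and sufficient for complete learning in every equilibrium starting
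at date 1, from every prior and index. With two actions, this holds under each
fixed tie-breaking rule.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\gamma=0$. By Lemma~\ref{lem:wardrop}, $W(\mu,z_t)\to G_0(\mu)$ along
every sequence of asymptotically optimal actions, and such sequences exist.
Thus $\mu\in Z$ exactly when $G_0(\mu)=0$.

Let $\gamma>0$. Given an idle path, shift its time origin to later and later
dates and extract a pointwise convergent subsequence. The limit is a best-reply
path on which $W=0$. Conversely, let $(\bar z_t,a_t)$ be a best-reply path on
which $W=0$, and generate $z_t$ from the same actions using the actual gains.
Then
\begin{equation}\label{eq:shadow}
 \|z_{t+1}-\bar z_{t+1}\|_\infty
 \leq\lambda\|z_t-\bar z_t\|_\infty+|\gamma_t-\gamma|.
\end{equation}
Hence $z_t-\bar z_t\to0$, and $(z_t,a_t)$ is idle. Now apply
Theorem~\ref{thm:general}.

(ii) A Wardrop equilibrium has $d(z^*)=0$, or $z^*=1$ and $d(1)\geq0$, or
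$z^*=0$ and $d(0)\leq0$. In each case it maximizes $W(\mu,\cdot)$ by
Lemma~\ref{lem:window}. This settles $\gamma=0$.

For $\gamma>0$, let $g$ denote the right side of \eqref{eq:cantor}. Suppose
that a best-reply path has $w=\sup_tW(\mu,z_t)<g$. It avoids $I_w(\mu)$, using
action 1 on the left and action 0 on the right. If $I_w(\mu)$ contained an
endpoint of $[0,1]$, the action would be constant and the index would converge
to that endpoint, entering $I_w(\mu)$. The path therefore straddles
$I_w(\mu)$, which lies in a gap by Lemma~\ref{lem:gaps}. But $w<g$ means that
$I_w(\mu)$ meets $K_\gamma$. This contradiction gives $G_\gamma(\mu)\geq g$.

The reverse inequality is immediate if $W(\mu,\cdot)$ attains its maximum over
$[0,1]$ on $K_\gamma$. Otherwise $d(0)>0>d(1)$, since $0,1\in K_\gamma$. The
zeros of $d$ form an interval of maximizers, which must lie inside one gap
$J_p$. The periodic sequence of Lemma~\ref{lem:gaps} is then a best-reply path
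without ties. Along it, Lemma~\ref{lem:window} gives
$W\leq\max\{W(\mu,L_p),W(\mu,U_p)\}\leq g$.

(iii) Sufficiency follows from (i). Suppose that $G_\gamma(\mu)=0$ at a
nondegenerate $\mu$. With a constant gain, a minimizing best-reply path is an
equilibrium outcome without purchases under any nonnegative fees. With two
actions, the proof of (ii) shows that either $W(\mu,\cdot)$ is identically
zero, as it must be when $\gamma=0$, or this path can be chosen without ties.
In both cases nobody buys, whatever the tie-breaking rule.
\end{proof}

Theorem~3.2 of \citet{IvanikLukyanov2026} is the case $\gamma=0$ of the binary
model. The largest gap has length $\gamma/(2-\gamma)$, so with two actions
$G_\gamma$ converges uniformly to $G_0$ as $\gamma\downarrow0$. Positivity at
every belief need not survive a small gain, however. If purchase windows shrink
quickly near certainty, some of them fit inside gaps. This is what happens
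with Gaussian signals.

\section{Gaussian precision and the need for vanishing gains}\label{sec:gaussian}

\subsection{The boundary with any number of states}

Let the numbers $(x_\theta)_{\theta\in\Theta}$ be distinct. Precision $\rho$
buys a signal with law $N(x_\theta,1/\rho)$ at base cost $\kappa\rho^\beta$,
where $\kappa,\beta>0$, and $\rho=0$ is the null. Gross values are bounded, so
we may cap precision at a level that is never profitable. Posteriors depend
continuously on the belief and on precision, and Assumption~\ref{ass:menu}
holds.

\begin{theorem}\label{thm:gaussian}
Consider Gaussian signals with power costs.
\begin{enumerate}[label=(\roman*)]
\item Let $u$ be arbitrary, let $h_a(x)=k_ax$ with $k_a\geq0$, and let
$\gamma>0$. Arbitrarily close to each degenerate belief there are full-support
beliefs with $G_\gamma=0$. In particular, under any constant gain and any fees,
there is an equilibrium with a full-support prior in which nobody ever buys.
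\item In the matching model with a convergent gain sequence, learning is
robustly complete if and only if
\begin{equation}\label{eq:boundary}
 k\geq1,\qquad\beta>\tfrac12,\qquad\gamma_t\to0,\qquad
 \sum_t\gamma_t=\infty.
\end{equation}
If \eqref{eq:boundary} fails, there is an initial condition with a full-support
belief from which nobody buys in equilibrium, whatever the fees.
\end{enumerate}
\end{theorem}

Part (i) compares two scales. At distance $\varepsilon$ from certainty, an
agent buys only if two actions are within $\varepsilon^{1+1/(2\beta)}$ of a tie.
To that accuracy, popularity is determined by the last
$O(\log(1/\varepsilon))$ actions. The number of action strings that best
replies can generate grows subexponentially in their length, even when the
belief is allowed to be arbitrary. There are consequently too few popularity
levels to bring all beliefs at that distance close to a tie.
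Appendix~\ref{app:gaussian} gives the details.

Part (ii) shows that the thresholds for $k$ and $\beta$ found by
\citet[Theorem~4.1]{IvanikLukyanov2026} do not change with the number of
states. It also turns their two assumptions on gains into necessary conditions
within a class that includes all monotone gain sequences.

\subsection{Terminal beliefs and the number of purchases}

Theorem~\ref{thm:gaussian} identifies beliefs at which research can stop. One
might hope that society passes these beliefs when it starts elsewhere. In the
binary model it cannot pass all of them. Let $N_I$ be the total number of
purchases.

\begin{theorem}\label{thm:confined}
Consider the binary model with $x_\theta=\theta$, any nonnegative fees, any
interior prior, and any initial index. Suppose that the gain is constant, or
that $k<1$, or that $\beta\leq1/2$. In the last two cases the gains may be
arbitrary. Then there is $\varepsilon>0$ such that, in equilibrium,
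\[
 \Prb\bigl(\varepsilon\leq\mu_t\leq1-\varepsilon\text{ for all }t\bigr)=1
 \qquad\text{and}\qquad\E N_I<\infty.
\]
\end{theorem}

Under a constant gain with $k\geq1$, the gaps act as barriers. Near certainty,
some gaps are much wider than the change in beliefs caused by a purchase. The
point of indifference cannot cross such a gap without landing near its middle.
Once it does, popularity is drawn toward the cycle that straddles the gap and
never returns to the purchase window.

The theorem also completes the vanishing-gain classification of
\citet{IvanikLukyanov2026}, which leaves the purchase count open for
$\beta\leq1/2$. Together with their Theorem~4.1, it shows that under their
assumptions expected purchases are finite exactly when learning is incomplete.
The delicate case is $\beta=1/2$. There we show that every sufficiently small
purchase ends acquisition with probability bounded away from zero.

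\section{Free information and a binary illustration}\label{sec:binary}

\subsection{Which incentives sustain learning}

Return to the binary model. Let the only non-null experiment be a symmetric
binary signal with zero base cost and log likelihood ratios $\pm r$, where
$0<r<\infty$. The signal is valuable exactly when the cutoff lies strictly
between the two posteriors. At an interior belief,
\begin{equation}\label{eq:binary-window}
 W(\mu,z)>0\iff 0<c_k(z)<1\ \text{ and }\ |\logit c_k(z)-\logit\mu|<r.
\end{equation}
With vanishing fees and vanishing, nonsummable gains, learning is complete for
every $k\geq1$ \citep[Proposition~5.8]{IvanikLukyanov2026}. A constant gain
reduces this half-line to a finite set.

\begin{proposition}\label{prop:finite}
Fix a constant gain $\gamma\in(0,1)$ and a vanishing fee sequence. Put
$\Lambda=\log(1/\lambda)$, and let $\mathcal K$ be the set of $k\geq0$ for
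which equilibrium learning is complete from every prior and index.
\begin{enumerate}[label=(\roman*)]
\item We have $1\in\mathcal K$ if and only if $r>\Lambda$.
\item Every other $k\in\mathcal K$ exceeds 1 and satisfies $(1+k)/(2k)=L_p$
for a rational $p$ with denominator below $2r/\Lambda$. In particular,
$\mathcal K$ is finite.
\item If $k>1$ and $(1+k)/(2k)=L_p$ for a rational $p$, then $k\in\mathcal K$
for all sufficiently large $r$.
\end{enumerate}
\end{proposition}

The index $(1+k)/(2k)$ makes an agent who is sure of state 1 indifferent. As
beliefs approach that state, the recurring levels of popularity must approach
this index from below without skipping too many orders of magnitude. For
$k>1$, that is possible only at the left endpoint of a gap. The proof is in
Appendix~\ref{app:binary}.

\subsection{Why the fee sequence can matter}

In the cases covered by Theorem~\ref{thm:main}(iii), all vanishing fee
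sequences give the same verdict on complete learning. This is false for general
gains, which is why Theorem~\ref{thm:general} quantifies over fees.

\begin{proposition}\label{prop:fees}
Let $k=1$, $\gamma\in(0,1)$, and $r=\log(1/(1-\gamma))$. Suppose that
$\gamma_t<\gamma$ for all $t$ and $\gamma_t\to\gamma$. With zero fees,
equilibrium learning is complete from every initial condition. For some
vanishing fee sequence it is not.
\end{proposition}

\begin{proof}
At $\mu=1/2$ the purchase window is exactly $J_{1/2}$, so $G_\gamma(1/2)=0$.
Theorems~\ref{thm:general} and~\ref{thm:main} give the second claim. With zero
fees, an infinite spell without purchases at an interior belief would cross the
window in both directions, say at dates $s$ and $t$. The window has length $2r$
in log odds, so multiplying the inequalities in \eqref{eq:cross} gives
\[
 e^{-2r}\geq(1-\gamma_s)(1-\gamma_t)>(1-\gamma)^2=e^{-2r},
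\]
a contradiction. Purchases therefore never cease. Each one reveals the signal
and moves log odds by $\pm r$, so the limiting belief is degenerate.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Contrarian incentives sustain research when popularity keeps returning to
levels at which information pays. Vanishing, nonsummable updates lead
popularity to a Wardrop equilibrium. Updates of constant size allow cycles,
and with two actions the intervals that those cycles jump have full measure.
Complete learning then requires information to be profitable on what remains.
Gaussian signals with power costs fail this test under linear congestion,
however slowly popularity forgets the past.

Three questions are not settled here. With more than two actions and arbitrary
gains, our necessity argument uses nearly optimal behavior, and we have not
shown that exact equilibria suffice. We have no counterpart of the closed form
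\eqref{eq:cantor} for more than two actions and a positive limiting gain.
Finally, outside the binary model, we show that a constant gain stops Gaussian
learning from some full-support priors. Whether it does so from all of them
remains open.

\appendix
\numberwithin{equation}{section}

\section{Proofs for the learning criterion}\label{app:criterion}

\subsection{Proof of Lemma~\ref{lem:gaps}}

\begin{proof}
If $\gamma=1$, the only gap is $(0,1)$ and alternation straddles it. Assume
$\gamma<1$.

\emph{The periodic sequence.} Let $p$ have reduced denominator $q$. For
$y\in\{0,1/q,\ldots,(q-1)/q\}$, define
\[
 \zeta(y)=\gamma^2\sum_{j\geq1}\lambda^{j-1}\lceil jp-y\rceil,\qquad
 a(y)=\lfloor y+p\rfloor,\qquad y^+=y+p-a(y).
\]
Since $\lceil jp-y^+\rceil=\lceil(j-1)p-y\rceil+a(y)$ and $\lceil-y\rceil=0$,
\[
 \zeta(y^+)=\lambda\zeta(y)+\gamma a(y).
\]
The map $y\mapsto y^+$ cycles through all $q$ points. It generates a periodic
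sequence $(\bar z_t,\bar a_t)$ in which action 1 has frequency $p$. By
periodicity, each $\bar z_t$ is a weighted average of actions and lies in
$[0,1]$. Counting the pairs $(i,j)$ in the definition of $M$ gives
\begin{align*}
 L_p&=\gamma^2\sum_{j\geq2}\lambda^{j-2}(\lceil jp\rceil-1)=\zeta(1-p),\\
 U_p&=\gamma^2\sum_{j\geq2}\lambda^{j-2}\lfloor jp\rfloor=\zeta(1-p-1/q).
\end{align*}
The function $\zeta$ is nonincreasing, and $a(y)=1$ exactly when $y\geq1-p$.
Hence the sequence straddles $J_p$.

\emph{No other interval is straddled.} Let $(z_t,a_t)$ straddle an interval
$I$, and suppose that $\tau\in I\cap J_p$. Both this sequence and the periodic
one use action 1 below $\tau$ and action 0 above it, and neither visits $\tau$.
A constant action would carry the index across $\tau$, so each sequence
switches from action 0 to action 1 at some date. Its index then lies in
$[\lambda\tau,\tau]$. The larger interval $[\lambda\tau,\lambda\tau+\gamma]$ is
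invariant under the threshold rule. Thus $x_t=(z_t-\bar z_t)/\gamma$ eventually
lies in $[-1,1]$.

Put $b_t=a_t-\bar a_t$, so that $x_{t+1}=\lambda x_t+b_t$. The value $b_t=1$
requires $x_t<0$. For large $t$ it produces $x_{t+1}\geq1-\lambda>0$, and this
sign persists while $b=0$. The next nonzero value of $b$, if any, is therefore
$-1$. By symmetry, the nonzero values of $b_t$ eventually alternate. Their
partial sums are bounded, so $a_t$ has limiting frequency $p$.

It follows that $I$ meets at most one gap. The gaps have full measure, so $I$
meets exactly one. If $I$ extended beyond that gap, it would contain an open
interval disjoint from all gaps, which is impossible.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:wardrop}}

\begin{proof}
Fix $\mu$ and omit it from the notation. The potential
\[
 \Psi(z)=\sum_{a\in A}\left[\int_0^{z(a)}h_a(x)\,dx
 -z(a)\sum_\theta\mu(\theta)u(a,\theta)\right]
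\]
is convex and continuously differentiable, with gradient
$-v(z)=-(v_a(z))_{a\in A}$. Its minimizers on $\Delta(A)$ are exactly the
Wardrop equilibria. On the segment between two minimizers, $\Psi$ is constant,
so each of its convex summands is affine. Hence every $h_a(z(a))$ is constant
on that segment.

Let $E_t=\Psi(z_t)-\min\Psi$. For a minimizer $z^*$, convexity gives
\[
 E_t\leq(z^*-z_t)\cdot v(z_t)\leq V(z_t)-z_t\cdot v(z_t).
\]
The gradient is uniformly continuous and $\gamma_t\to0$. Therefore
\[
 E_{t+1}=E_t-\gamma_t\bigl[v_{a_t}(z_t)-z_t\cdot v(z_t)\bigr]+o(\gamma_t)
 \leq(1-\gamma_t)E_t+o(\gamma_t).
\]
For each $\varepsilon>0$ we eventually have
$E_{t+1}-\varepsilon\leq(1-\gamma_t)(E_t-\varepsilon)$. Since
$\sum_t\gamma_t=\infty$, this gives $\limsup_tE_t\leq\varepsilon$. Thus
$E_t\to0$.
\end{proof}

\section{Proofs for Gaussian precision}\label{app:gaussian}

Write $\eta=\sqrt\rho$ and $\alpha=1/(2\beta)$, so that the cost is
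$\kappa\eta^{2\beta}$. The standard normal distribution function and density
are $\Phi$ and $\phi$. In this appendix, $C$ denotes a finite constant that
depends only on the primitives and may change from line to line.

\subsection{Near ties and the number of action strings}

Call actions $a$ and $b$ \emph{distinguished} if $u(a,\cdot)-u(b,\cdot)$ is not
constant.

\begin{lemma}\label{lem:margin}
Let $\mu(\theta_0)=1-\varepsilon$, with $\varepsilon>0$ sufficiently small.
Suppose that some action $a$ is optimal at $(\mu,z)$ and beats every action
distinguished from it by at least $\varepsilon^{1+\alpha}$. Then $W(\mu,z)=0$.
If $\beta\leq1/2$, then $W(\mu,z)=0$ for every $z$.
\end{lemma}

\begin{proof}
Put $X=2\bar u\|Q-\mu\|_1$. For any optimal $a$, gross value is
$D=\E[V(Q,z)-v_a(Q,z)]\leq\E X$. Since
$\E\|Q-\delta_{\theta_0}\|_1=\|\mu-\delta_{\theta_0}\|_1=2\varepsilon$, we have
$D\leq C\varepsilon$. A profitable experiment thus has
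$\eta\leq C\varepsilon^\alpha\leq1$.

Let $R_\theta$ be the likelihood ratio of the signal in state $\theta$ against
state $\theta_0$, and let $R=\max_\theta|R_\theta-1|$. The denominator in
Bayes' rule is $\sum_\theta\mu(\theta)R_\theta\geq1-\varepsilon\geq1/2$. Hence
$|Q(\theta)-\mu(\theta)|\leq4\mu(\theta)R$ for $\theta\neq\theta_0$, and
$\|Q-\mu\|_1\leq8\varepsilon R$. In every state,
$|\log R_\theta|\leq C\eta(1+|\xi|)$ for $\eta\leq1$, where $\xi$ is the
standard normal noise. For each fixed $p\geq1$, it follows that
\begin{equation}\label{eq:moment}
 \E X^p\leq C_p(\varepsilon\eta)^p\qquad(\eta\leq1).
\end{equation}
If $\beta\leq1/2$, the case $p=1$ gives
$D\leq C\varepsilon\eta<\kappa\eta^{2\beta}$ for small $\varepsilon$.

Under the first hypothesis,
$V(Q,z)-v_a(Q,z)\leq(X-\varepsilon^{1+\alpha})_+$, because an action that is
not distinguished from $a$ can never overtake it. Fix $p>\max\{1,2\beta\}$.
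Using \eqref{eq:moment} and $\eta\leq C\varepsilon^\alpha$,
\[
 D\leq\frac{\E X^p}{\varepsilon^{(1+\alpha)(p-1)}}
 \leq C\eta^{2\beta}\eta^{p-2\beta}\varepsilon^{1-\alpha(p-1)}
 \leq C\eta^{2\beta}\varepsilon^\alpha.
\]
For small $\varepsilon$ this is below the cost.
\end{proof}

\begin{lemma}\label{lem:strings}
Let $h_a(x)=k_ax$ and fix $\gamma>0$. Break ties by a fixed order on $A$. Let
$N_n$ be the number of strings of $n$ consecutive actions that occur on the
resulting best-reply paths, over all beliefs and initial indices. Then
$(\log N_n)/n\to0$.
\end{lemma}

\begin{proof}
After a string $\sigma$ of length $j$, the index $z$ becomes
$\lambda^jz+y_\sigma$, where
$y_\sigma=\gamma\sum_{i=1}^j\lambda^{j-i}\delta_{\sigma_i}$. At that point,
\[
 v_a-v_b=f_{j,a,b}(\mu,z)-\bigl[k_ay_\sigma(a)-k_by_\sigma(b)\bigr],
\]
where $f_{j,a,b}$ is linear and does not depend on $\sigma$.

Fix a block length $B$. For $j<B$, the bracket takes finitely many values.
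Choose $\omega>0$ with the following property: on any set $S$ of pairs
$(\mu,z)$ with diameter at most $\omega$ in the maximum norm, each interval
$[\inf_Sf_{j,a,b},\sup_Sf_{j,a,b}]$ contains at most one of these values. On
such a set, the next $B$ actions are determined by the signs of at most
$B|A|^2$ affine functions. In dimension $d$, a family of $m$ affine functions
has at most $\sum_{i\leq d}2^i\binom mi\leq(2m+1)^d$ sign patterns. Thus $S$
splits into at most
\[
 P(B)=(2B|A|^2+1)^{|\Theta|+|A|}
\]
classes, each sharing its next $B$ actions. Within a class, those actions leave
$\mu$ unchanged and contract differences in $z$. The image of the class again
has diameter at most $\omega$, so the argument can be repeated.

Cover $\Delta(\Theta)\times\Delta(A)$ by a finite number $C_B$ of sets of
diameter at most $\omega$. Then $N_{iB}\leq C_BP(B)^i$ for every $i$. As $N_n$
is nondecreasing, $\limsup_n(\log N_n)/n\leq(\log P(B))/B$. Let $B\to\infty$.
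\end{proof}

\subsection{Proof of Theorem~\ref{thm:gaussian}}

\begin{proof}
\emph{A positive limiting gain.} Fix $\theta_0$. Choose a distribution $\pi$
with support $\Theta\setminus\{\theta_0\}$ such that, for each distinguished
pair, the mean of $u(a,\cdot)-u(b,\cdot)$ under $\pi$ differs from its value at
$\theta_0$. This excludes only finitely many proper affine subspaces. Put
$\mu^s=(1-s)\delta_{\theta_0}+s\pi$. For each distinguished pair, $v_a-v_b$ is
affine in $s$, with a nonzero slope that does not depend on the index.

For small $\varepsilon$, let $n\geq1$ be the least integer with
$\lambda^n\leq\varepsilon^{1+\alpha}$. Then $n=O(\log(1/\varepsilon))$, and
Lemma~\ref{lem:strings} gives $N_n\varepsilon^\alpha\to0$. Let
$\bar k=\max_ak_a$. Consider those $s$ for which
\[
 |v_a(\mu^s,y_\sigma)-v_b(\mu^s,y_\sigma)|\leq(\bar k+2)\varepsilon^{1+\alpha}
\]
for some distinguished pair and one of the $N_n$ strings $\sigma$ of length
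$n$. They form a set of measure at most
$CN_n\varepsilon^{1+\alpha}=o(\varepsilon)$. Choose
$s\in[\varepsilon/2,\varepsilon]$ outside this set.

Follow a best-reply path at $\mu^s$, with the fixed tie-breaking order, and
discard its first $n$ terms. Each remaining index has the form
$\lambda^nz+y_\sigma$ for one of these strings. The term $\lambda^nz$ changes a
payoff difference by at most $\bar k\varepsilon^{1+\alpha}$. All distinguished
pairs therefore differ by at least $2s^{1+\alpha}$ along the path.
Lemma~\ref{lem:margin} gives $W=0$ throughout, so $G_\gamma(\mu^s)=0$. Under a
constant gain, the path is an equilibrium outcome for any fees. This proves (i).

\emph{Sufficiency in the matching model.} Assume \eqref{eq:boundary}. Let $\mu$
be nondegenerate, and let $z^*$ be a Wardrop equilibrium with support $S$ and
value $V^*=V(\mu,z^*)$. Summing $\mu(a)-kz^*(a)=V^*$ over $S$ gives
$|S|V^*=\mu(S)-k\leq0$. An action outside $S$ with $\mu(a)>0$ would earn more
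than $V^*$. Hence every action in the support of $\mu$ is optimal, and
\[
 D\geq\E\max_{a:\mu(a)>0}\bigl(Q(a)-\mu(a)\bigr)
 \geq\frac{\E\|Q-\mu\|_1}{2|\Theta|}.
\]
Let $f_\theta$ be the signal density and $f=\sum_\theta\mu(\theta)f_\theta$. For
distinct $a,b$ in the support of $\mu$,
\[
 \E\|Q-\mu\|_1=\sum_\theta\mu(\theta)\|f_\theta-f\|_{L^1}
 \geq\min\{\mu(a),\mu(b)\}\,\|f_a-f_b\|_{L^1}.
\]
The last norm equals $4\Phi(\eta|x_a-x_b|/2)-2$, which is of exact order $\eta$
near zero. Since $2\beta>1$, small experiments are profitable. Thus
$G_0(\mu)>0$, and Theorem~\ref{thm:main} applies.

\emph{Necessity in the matching model.} Take a full-support belief with
$\mu(\theta_0)=1-\varepsilon$ and $\varepsilon$ small. If $\beta\leq1/2$,
Lemma~\ref{lem:margin} rules out purchases directly. If $k<1$, action
$\theta_0$ wins by at least $1-k-2\varepsilon$ at every index, and the lemma
applies again. If gains are summable, start with $z_T(\theta_0)=0$ at a date so
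late that $k\sum_{t\geq T}\gamma_t<1/2$. Action $\theta_0$ then always wins by
at least $1/2-2\varepsilon$, with the same conclusion.

It remains to consider $\gamma_t\to\gamma>0$. All pairs of different actions are
distinguished, so the path constructed in (i) has margins of at least
$2s^{1+\alpha}$. Start at belief $\mu^s$ and the first index of that path, at a
late date $T$. By \eqref{eq:shadow}, using the same actions keeps the actual
index within $\sup_{t\geq T}|\gamma_t-\gamma|/\gamma$ of the constant-gain
path. For large $T$ the margins remain above $s^{1+\alpha}$. These actions are
then uniquely optimal and nobody buys.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:confined}}

\begin{proof}
\emph{The form of a purchase.} Consider a purchase at belief $\mu$ and cutoff
$c$. Necessarily $0<c<1$. Put
\[
 m=\mu(1-\mu),\quad\ell=\logit c-\logit\mu,\quad
 \xi_1=\frac\eta2-\frac\ell\eta,\quad\xi_0=-\frac\eta2-\frac\ell\eta.
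\]
Action 1 has probability $\Phi(\xi_\theta)$ in state $\theta$, and gross value is
\[
 D(\eta)=2\bigl[(1-c)\mu\Phi(\xi_1)-c(1-\mu)\Phi(\xi_0)\bigr]-2(\mu-c)_+.
\]
By the formulas in the proof of Lemma~\ref{lem:window}, this is greatest when
$c=\mu$. A purchase therefore satisfies
\begin{equation}\label{eq:profit}
 \kappa\eta^{2\beta}<D(\eta)\leq2m\bigl[2\Phi(\eta/2)-1\bigr]
 \leq2m\min\{1,\phi(0)\eta\}.
\end{equation}
The identity $(1-c)\mu\phi(\xi_1)=c(1-\mu)\phi(\xi_0)$ gives
\[
 D'(\eta)=2\phi(0)\sqrt{mc(1-c)}\,
 \exp\left(-\frac{\ell^2}{2\eta^2}-\frac{\eta^2}8\right).
\]
The purchased $\eta$ maximizes $D(\eta)-\kappa\eta^{2\beta}$ on $(0,\infty)$.
The first- and second-order conditions are
\begin{equation}\label{eq:foc}
 D'(\eta)=2\beta\kappa\eta^{2\beta-1},\qquad
 \ell^2\leq(2\beta-1)\eta^2+\frac{\eta^4}4.
\end{equation}
Together with \eqref{eq:profit}, they give $\eta\leq Cm^\alpha$ and
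$|\ell|\leq C\eta$. Thus $\xi_0$ and $\xi_1$ lie in a fixed bounded interval
and differ by $\eta$. Action 1 changes log odds by
$\log\Phi(\xi_1)-\log\Phi(\xi_0)$, and action 0 by
$\log\Phi(-\xi_1)-\log\Phi(-\xi_0)$. Hence there is $c_0>0$ such that each
action has probability at least $c_0$ and moves log odds toward its own state
by an amount in $[c_0\eta,C\eta]$.

A change of $x$ in log odds changes $\mu(1-\mu)$ by a factor of at most
$e^{|x|}$. Writing $\mu'$ for the next public belief, we obtain
\begin{equation}\label{eq:small}
 c(1-c)\geq e^{-|\ell|}m,\qquad|c-\mu|+|\mu'-\mu|\leq Cm^{1+\alpha}.
\end{equation}

\emph{Confinement when $k<1$ or $\beta\leq1/2$.} If $k<1$, cutoffs lie in a
compact subset of $(0,1)$ and $\ell$ is bounded, so $m$ is bounded away from
zero at every purchase. If $\beta\leq1/2$, then \eqref{eq:profit} and the
inequality $\min\{1,\eta\}\leq\eta^{2\beta}$ give $m>\kappa/2$. In both cases
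purchases occur in a compact set of interior beliefs and move log odds by a
bounded amount. This proves confinement.

\emph{Confinement under a constant gain.} We may assume $k\geq1$. Put
$\tau(\mu)=1/2+(\mu-1/2)/k$, so that $c_k(z)-\mu=k(z-\tau(\mu))$. Take
$\varepsilon$ small enough that the prior is below $1-2\varepsilon$. The
interval $\tau([1-2\varepsilon,1-\varepsilon])\subset(0,1)$ has length
$\varepsilon/k$. By \eqref{eq:gap}, gaps with denominator above $n$ have total
length at most $\gamma\sum_{q>n}q\lambda^{q-2}$. This is below
$\varepsilon/(2k)$ for some $n=O(\log(1/\varepsilon))$. There are at most $n^2$
other gaps, so one of them, $J_p$, meets the interval in a segment of length at
least $2\omega$, where $\omega=\varepsilon/(4kn^2)$. Let $\tau(\bar\mu)$ be the
midpoint of that segment, and note that $\varepsilon^{1+\alpha}=o(\omega)$.

Suppose that $t$ is the first date with $\mu_{t+1}\geq\bar\mu$. Agent $t$ buys
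and takes action 1. Log-odds steps are bounded, so $1-\mu_t\leq C\varepsilon$.
By \eqref{eq:small}, both $z_t$ and $\tau'=\tau(\mu_{t+1})$ are within
$C\varepsilon^{1+\alpha}$ of $\tau(\bar\mu)$. Lemma~\ref{lem:reveal} gives
$z_t\leq\tau'$. For small $\varepsilon$, we therefore have
$\mu_{t+1}<1-\varepsilon$ and
\[
 L_p<z_t\leq\tau',\qquad L_p+\omega/2\leq\tau'\leq U_p-\omega/2.
\]
Let $(\bar z_j,\bar a_j)_{j\geq0}$ be the periodic sequence of
Lemma~\ref{lem:gaps}, started at $\bar z_0=L_p$ with $\bar a_0=1$. We claim
that, for every $j\geq1$, agent $t+j$ buys nothing and takes $\bar a_j$. If
this holds for all smaller $j$, her belief is $\mu_{t+1}$ and
\[
 z_{t+j}=\bar z_j+\lambda^j(z_t-L_p).
\]
If $\bar a_j=0$, then $z_{t+j}\geq U_p\geq\tau'+\omega/2$. If $\bar a_j=1$, then
\[
 z_{t+j}\leq L_p+\lambda(\tau'-L_p)\leq\tau'-\gamma\omega/2.
\]
By \eqref{eq:small}, a purchase would require
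$|z_{t+j}-\tau'|\leq C\varepsilon^{1+\alpha}$, which fails in both cases for
small $\varepsilon$. The agent takes $\bar a_j$ without buying, as claimed.
Beliefs thus never exceed $1-\varepsilon$. Exchanging the labels 0 and 1 gives
the lower bound.

\emph{The purchase count when $\beta\neq1/2$.} For any $\eta_0>0$, a purchase
with $\eta\geq\eta_0$ has $D_t>\kappa\eta_0^{2\beta}$. By
Lemma~\ref{lem:reveal}, the expected number of such purchases is finite. If
$\beta<1/2$, the second part of \eqref{eq:foc} forces
$\eta^2\geq4(1-2\beta)$. If $\beta>1/2$, the first part, together with
\eqref{eq:small} and the bound on $\ell/\eta$, gives
$\eta^{2\beta-1}\geq m/C$. Confinement bounds $m$ away from zero. In either
case all purchases exceed some $\eta_0$, and $\E N_I<\infty$.

\emph{The purchase count when $\beta=1/2$.} Put $\bar m=\kappa/(2\phi(0))$. By
\eqref{eq:profit}, a purchase requires $m>\bar m$, so we may assume
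$\bar m<1/4$. Now \eqref{eq:foc} gives $|\ell|\leq\eta^2/2$ and
\[
 \bar m=\sqrt{mc(1-c)}\,\exp\left(-\frac{\ell^2}{2\eta^2}-\frac{\eta^2}8\right)
 \geq me^{-\eta^2/2}.
\]
As a function of $y=|\logit\mu|$, $\log m$ is concave and strictly decreasing.
Let $\bar y>0$ be the value at which $m=\bar m$. Concavity and the last display
imply
\[
 0<\bar y-y\leq C(\log m-\log\bar m)\leq C\eta^2.
\]
With conditional probability at least $c_0$, the action raises $y$ by at least
$c_0\eta$. For $\eta$ below a suitable $\eta_0>0$, this carries $y$ beyond
$\bar y$ and ends acquisition. That event can occur only once, so the expected
number of purchases with $\eta<\eta_0$ is at most $1/c_0$. The larger purchases
were counted in the previous step.
\end{proof}

\section{Proof for the binary illustration}\label{app:binary}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $S=\{\logit c_k(z):z\in K_\gamma,\ 0<c_k(z)<1\}$, a closed subset of $\R$.
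By Theorem~\ref{thm:main} and \eqref{eq:binary-window}, $k\in\mathcal K$ exactly
when every component of $\R\setminus S$ has length below $2r$. For $k<1$ the
set $S$ is bounded, so this fails.

(i) For $k=1$, the components are the images of the gaps. The periodic sequence
crosses $J_p$ in both directions, so \eqref{eq:cross} gives
$\logit U_p-\logit L_p\leq2\Lambda$. Equality holds at $p=1/2$. The condition
is therefore $r>\Lambda$.

(ii) Let $k>1$ belong to $\mathcal K$, and put
$\tau^*=(1+k)/(2k)\in(1/2,1)$, so that $1-c_k(z)=k(\tau^*-z)$. Since $S$ is
unbounded above, $K_\gamma$ accumulates at $\tau^*$ from below. Choose a real
$p\in(0,1)$ with $M((0,p))\leq\tau^*\leq M((0,p])$. The first inequality must be
an equality, since otherwise an interval just below $\tau^*$ would lie in a gap.

Among fractions with denominator at most $n$, let $p'=i'/q'$ and $p''=i''/q''$
be the consecutive ones with $p'<p\leq p''$, both in lowest terms. For large
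$n$ they lie in $(0,1)$, and $c_k(L_{p'})>0$. Consecutive Farey fractions
satisfy $i''q'-i'q''=1$. The integer pairs $(i,j)$ with $j>0$ and
$p'<i/j<p''$ are thus uniquely of the form $x(i',q')+y(i'',q'')$ with integers
$x,y\geq1$. Summing their masses gives
\[
 0<\tau^*-U_{p'}\leq M\bigl((p',p'')\bigr)
 =|J_{p'}|\,\frac{\lambda^{q''}}{1-\lambda^{q''}}.
\]
The image of $J_{p'}$ therefore has length at least
\[
 \log\frac{\tau^*-L_{p'}}{\tau^*-U_{p'}}\geq q''\Lambda.
\]
Hence $q''<2r/\Lambda$ for all large $n$. As $p''\to p$ with bounded
denominators, eventually $p''=p$. Thus $p$ is rational with denominator below
$2r/\Lambda$, and $\tau^*=L_p$. Each such $p$ determines at most one $k$.

(iii) Let $\tau^*=L_p$ with $p=i/q$. The measure $M$ is symmetric about $1/2$,
so $\{z:0<c_k(z)<1\}=(U_{1-p},L_p)$. The components of $\R\setminus S$ are the
images of the gaps $J_{p'}$ with $1-p<p'<p$. For $p'=i'/q'$ in lowest terms,
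the fraction $(i+i')/(q+q')$ lies strictly between $p'$ and $p$. Its mass gives
\[
 \tau^*-U_{p'}\geq\gamma^2\lambda^{q+q'-2}\geq\gamma\lambda^q|J_{p'}|.
\]
Consequently $(1-c_k(L_{p'}))/(1-c_k(U_{p'}))\leq1+1/(\gamma\lambda^q)$. By
symmetry, the same bound holds for $c_k(U_{p'})/c_k(L_{p'})$. Every component
has length at most $2\log(1+1/(\gamma\lambda^q))$, which is below $2r$ for
large $r$.
\end{proof}

\end{document}
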